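\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\bu{\bullet}
\def\db{\overline{\partial}}
\DeclareMathOperator{\im}{im}
\renewcommand{\epsilon}{\varepsilon}

\title[$G$-Formality of K\"ahler Manifolds]
{A Short Proof of $G$-Formality for Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a compact K\"ahler manifold with an equivariantly
formal holomorphic action of a compact, connected Lie group $G$ is $G$-formal,
and is $G$-formal at each fixed point. The proof passes from the ordinary
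$dd^c$-lemma to an equivariant one by a single induction on polynomial degree.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove a formality theorem for group actions on K\"ahler
manifolds. Let $G$ act holomorphically on a compact K\"ahler manifold $M$, and
suppose that the spectral sequence of $M\to EG\times_GM\to BG$ degenerates at
$E_2$. Theorem 5.1 of Lillywhite \cite{Lil} states that the algebra
$A_G^\bu(M)$ of equivariant forms is then formal as an algebra over
$R=H^\bu(BG)$, and also as an augmented $R$-algebra for every choice of fixed
point. He attributes the result to his thesis and, independently, to Teleman
\cite{Tel}.

The proof in \cite{Lil} goes through equivariant Dolbeault cohomology, its
spectral sequences, and a characterization of the double complexes which
satisfy the $\partial\db$-lemma. So does the recent treatment of torus actions
by Placini, Stelzig and Zoller \cite{PSZ}. We shall need none of these. We work
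with the operator $d_G^c=J^{-1}d_GJ$, where $J$ is given by the complex
structure. The hypothesis on the action says that $d$-cocycles extend to
$d_G$-cocycles, and so, by conjugation, $d^c$-cocycles extend to
$d_G^c$-cocycles. This lets us deduce
$$\ker d_Gd_G^c=\im d_G+\ker d_G^c$$
from the same identity for $d$ and $d^c$ by subtracting lowest terms. The
theorem follows from this identity by the argument of Deligne, Griffiths, Morgan
and Sullivan \cite{DGMS}. Inductions of this kind were used earlier, for a
different operator, by Cao and Zhou \cite{CZ} and by Lin and Sjamaar \cite{LS}.

We first recall the definitions and introduce $d_G^c$. We then prove the theorem
and compare the argument with the earlier ones. The last section contains an
example which shows the role of the hypothesis on the action.

Throughout, $G$ is a compact, connected Lie group and $M$ is a compact,
connected smooth $G$-manifold. As in \cite{Lil}, section 5.1, our model for
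equivariant forms is the Cartan complex. The ground field $k$ is $\C$ there; here
it may be $\R$ or $\C$. Elements of graded algebras are taken to be homogeneous
in total degree.

\section{The Cartan complex and $G$-formality}

In this section we fix notation and record the one use that we make of the
hypothesis on the action. A reference for the Cartan complex is \cite{GS}.

Let $\{u_\nu\}$ be a basis of $\g^*$, placed in degree two, and let $\{X_\nu\}$
be the vector fields on $M$ generated by the dual basis of $\g$. The Cartan
complex is the commutative differential graded algebra
\begin{equation}
A=A_G^\bu(M)=(S\g^*\otimes A^\bu(M))^G,\qquad
d_G=d-\sum u_\nu\iota_{X_\nu}.
\end{equation}
It is an algebra over $R=(S\g^*)^G=H^\bu(BG)$, and its cohomology is
$H_G^\bu(M)$. Restriction to a fixed point $p$ gives an augmentation
$\epsilon_p:A\to A_G^\bu(\{p\})=R$. The following terms are those of \cite{Lil}.

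\begin{definition}
$M$ is {\it $G$-formal} if $A$ is joined to $(H_G^\bu(M),0)$ by a chain of
quasi-isomorphisms of commutative differential graded $R$-algebras. It is
{\it $G$-formal at $p$} if there is such a chain in the category of algebras
augmented over $R$, the two ends being augmented by $\epsilon_p$ and
$\epsilon_p^*$. It is {\it ef} (equivariantly formal) if the Serre spectral
sequence of $M\to EG\times_GM\to BG$ degenerates at $E_2$.
\end{definition}

If $M$ is ef, then the edge homomorphism $H_G^\bu(M)\to H^\bu(M)$ is onto. In
the Cartan complex this map is induced by $\theta\mapsto\theta(0)$, that is, by
setting all the $u_\nu$ equal to zero.

We grade and filter $A$ by polynomial degree:
$$A_j=(S^j\g^*\otimes A^\bu(M))^G,\qquad F^j=\bigoplus_{l\ge j}A_l.$$
Then $d$ preserves $A_j$, and $d_G-d$ maps $A_j$ to $A_{j+1}$. The next lemma is
standard.

\begin{lemma}\label{extend}
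Suppose that $M$ is ef. If $a\in A_j$ and $da=0$, then $a$ is congruent modulo
$F^{j+1}$ to a $d_G$-closed element of $A$.
\end{lemma}

\begin{proof}
Choose $d_G$-closed elements $\theta_l\in A$ such that the forms $\theta_l(0)$
represent a basis of $H^\bu(M)$. The coefficients of the polynomial $a$ are
closed forms, so $a=\sum r_l\theta_l(0)+db$ with $r_l\in S^j\g^*$ and
$b\in S^j\g^*\otimes A^\bu(M)$. Since $a$ and the $\theta_l(0)$ are invariant,
we may average over $G$ and assume that $r_l\in R$ and $b\in A_j$. Then
$\sum r_l\theta_l+d_Gb$ is the required element.
\end{proof}

\section{The operator $d_G^c$}

In this section $M$ is a complex manifold on which $G$ acts holomorphically. Let
$J$ be the operator which multiplies forms of type $(s,t)$ by $i^{s-t}$, and let
$d^c=J^{-1}dJ=i(\db-\partial)$. The operator $J$ is real and commutes with $G$.
Letting it act trivially on $S\g^*$, we obtain an $R$-algebra automorphism of
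$A$ which preserves each $A_j$.

\begin{definition}
We put $d_G^c=J^{-1}d_GJ$.
\end{definition}

Being conjugate to $d_G$, this is an $R$-linear derivation of degree one and
square zero, and $d_G^c-d^c$ maps $A_j$ to $A_{j+1}$.

\begin{lemma}\label{anti}
We have $d_Gd_G^c=-d_G^cd_G$ and $J^{-1}d_G^cJ=-d_G$.
\end{lemma}

\begin{proof}
We may take $k=\C$. Following \cite{Lil}, bigrade $A$ by giving each $u_\nu$
type $(1,1)$. Then $J$ still acts on type $(s,t)$ by $i^{s-t}$. A contraction
has components of types $(-1,0)$ and $(0,-1)$, so $d_G=\partial_G+\db_G$ with
$\partial_G$ of type $(1,0)$ and $\db_G$ of type $(0,1)$. Comparing types in
$d_G^2=0$ gives $\partial_G^2=\db_G^2=0$. Now
$J^{-1}\partial_GJ=-i\partial_G$ and $J^{-1}\db_GJ=i\db_G$. Hence
$d_G^c=i(\db_G-\partial_G)$ and $J^{-1}d_G^cJ=-d_G$, and
$d_Gd_G^c+d_G^cd_G=2i(\db_G^2-\partial_G^2)=0$.
\end{proof}

\section{Compact K\"ahler manifolds}

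In this section we prove the theorem. The only fact about K\"ahler manifolds
which we shall use is the ordinary $dd^c$-lemma, see \cite{DGMS}, section 5.

\begin{proposition}[$dd^c$-lemma]\label{classical}
On a compact K\"ahler manifold, a form which is $d$-closed and $d^c$-exact is
equal to $d^cd\beta$ for some form $\beta$.
\end{proposition}

\begin{lemma}\label{key}
Let $G$ act holomorphically on a compact K\"ahler manifold $M$, and suppose that
$M$ is ef. Then in $A$ we have
\begin{equation}\label{identity}
\ker d_Gd_G^c\;=\;\im d_G+\ker d_G^c\;=\;\im d_G^c+\ker d_G.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{anti}, both sums lie in $\ker d_Gd_G^c$, and $J$ preserves this
kernel and interchanges the two sums. So it suffices to show that if
$a\in F^j$ and $d_Gd_G^ca=0$, then $a\in\im d_G+\ker d_G^c$. We fix the total
degree $n$ of $a$ and use descending induction on $j$. If $2j>n$, then $a=0$.

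Let $a_j$ be the component of $a$ in $A_j$. The component of $d_Gd_G^ca$ in
$A_j$ is $dd^ca_j$, which therefore vanishes. Applying Proposition
\ref{classical} to the coefficients of $d^ca_j$ and averaging over $G$, we find
$b\in A_j$ with $d^c(a_j-db)=0$. This says that $J(a_j-db)$ is $d$-closed. By
Lemma \ref{extend} it is congruent modulo $F^{j+1}$ to a $d_G$-closed element,
which we write as $Jz$. Then
$$d_G^cz=0\qquad\text{and}\qquad a-d_Gb-z\in F^{j+1}.$$
The element $a-d_Gb-z$ is again killed by $d_Gd_G^c$. By induction it lies in
$\im d_G+\ker d_G^c$, and hence so does $a$.
\end{proof}

The following is theorem 5.1 of \cite{Lil}. The diagram used to prove it is the
equivariant form of the one in \cite{DGMS}, section 6.

\begin{theorem}\label{main}
Let a compact, connected Lie group $G$ act holomorphically on a compact K\"ahler
manifold $M$, and suppose that $M$ is ef. Then $M$ is $G$-formal, and it is
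$G$-formal at every point $p\in M^G$.
\end{theorem}

\begin{proof}
Put $Z=\ker d_G^c$ and $I=\im d_G^c$. Since $d_G^c$ is an $R$-linear derivation
of square zero, $Z$ is an $R$-subalgebra of $A$ and $I$ is an ideal of $Z$. Both
are stable under $d_G$ by Lemma \ref{anti}. So inclusion and projection are maps
of commutative differential graded $R$-algebras
\begin{equation}\label{zigzag}
(A,d_G)\hookleftarrow(Z,d_G)\to(Z/I,d_G).
\end{equation}

The first equality in (\ref{identity}) says precisely that the complex
$(A/Z,d_G)$ is acyclic. The bijection $d_G^c:A/Z\to I$ anticommutes with $d_G$,
so $(I,d_G)$ is acyclic too. Thus both maps in (\ref{zigzag}) are
quasi-isomorphisms.

By the second equality in (\ref{identity}), each $z\in Z$ may be written as
$z=c+d_G^cb$ with $d_Gc=0$, and then also $c\in Z$. We get
$d_Gz=-d_G^cd_Gb\in I$, so the differential of $Z/I$ is zero. Hence
(\ref{zigzag}) induces an isomorphism of $R$-algebras $Z/I\approx H_G^\bu(M)$,
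under which the projection becomes
\begin{equation}\label{pi}
\pi:Z\to H_G^\bu(M),\qquad \pi(c+d_G^cb)=[c].
\end{equation}
This proves that $M$ is $G$-formal.

Finally, let $p\in M^G$, and augment $Z$ by the restriction of $\epsilon_p$.
Since $\epsilon_pd_G=0$ and $\epsilon_pJ=\epsilon_p$, we have
$\epsilon_pd_G^c=0$. Therefore
$\epsilon_p(z)=\epsilon_p(c)=\epsilon_p^*\pi(z)$. So both maps in
$A\hookleftarrow Z\to H_G^\bu(M)$ preserve augmentations, and $M$ is $G$-formal
at $p$.
\end{proof}

\begin{remark}
No metric appears in the proof, which is valid for any compact complex manifold
satisfying the conclusion of Proposition \ref{classical}. For tori, this is also
the generality of \cite{PSZ}. Pull-back by an equivariant holomorphic map
commutes with $d_G$ and $J$, so (\ref{pi}) shows that the chain
$A\hookleftarrow Z\to H_G^\bu(M)$ is natural, as is the chain in \cite{Lil}.
\end{remark}

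\begin{remark}
Let us say what Lemma \ref{key} replaces. In \cite{Lil}, equivariant Dolbeault
cohomology is computed by an auxiliary spectral sequence and a comparison with
$H_G^\bu(M)$. This shows that both spectral sequences of $(A,\partial_G,\db_G)$
degenerate; compare \cite{Tel}, section 7. One must then show that the two
filtrations of $H_G^n(M)$ are $n$-opposite, and apply the criterion of
\cite{DGMS} to obtain a $\partial_G\db_G$-lemma. It is pointed out in \cite{PSZ}
that \cite{Lil} gives an argument only for the degeneration.

Section 3.1 of \cite{PSZ} contains a full proof of the $\partial_G\db_G$-lemma
for tori. There, a lemma on primitives of pure type and an induction produce
equivariant extensions of pure type. Leray--Hirsch spectral sequences then
compute the $\partial_G$- and $\db_G$-cohomologies, and a general result on
double complexes finishes the proof. In Lemma \ref{key} the types of the
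extensions are irrelevant, and no cohomology has to be computed.
\end{remark}

\begin{remark}
The closest precedents for the induction in Lemma \ref{key} are \cite{CZ},
section 5, and \cite{LS}, section 3; see also \cite{Lin} for generalized complex
manifolds. In the first two papers a $d\delta$-lemma is lifted to the Cartan
complex one polynomial degree at a time, where $\delta$ is Koszul's symplectic
boundary operator. The argument of \cite{LS} also uses the extension of cocycles
at each step. However, $\delta$ is not a derivation and its kernel is not a
subalgebra, so the analog of (\ref{zigzag}) is only a diagram of $R$-modules.
What we have added is the observation that the induction runs for the derivation
$d_G^c$, although this operator does not preserve polynomial degree, because $J$
carries Lemma \ref{extend} over to it.
\end{remark}

\section{An Example}

In this section we check that the condition ef cannot be left out of Lemma
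\ref{key}. Let $M=\C/\mathbb Z[i]$, with coordinate $x+iy$, and let $G=S^1$ act
by the translations generated by $X=\partial/\partial x$. The action is free, so
$H_G^\bu(M)\approx H^\bu(S^1)$ and $M$ is not ef.

We have $J\,dy=dx$, so $d_G^c(dy)=-u$ and $dy\in\ker d_Gd_G^c$. Suppose that
$dy=d_Gf+z$ with $d_G^cz=0$. Here $f$ is an invariant function, that is, a
periodic function of $y$. Applying $d_G^c$ gives
$$-u=d_G^c(f'\,dy)=d^c(f'\,dy)-uf'.$$
Comparing coefficients of $u$ yields $f'=1$, which is impossible. Thus
(\ref{identity}) fails for this action, and the inclusion in (\ref{zigzag}) is
not a quasi-isomorphism.

\end{document}
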